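\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{On the Limits of Asynchronous Coordination\\ in Revision Games with Many Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an asynchronous revision game, players revise their actions at independent Poisson times before a deadline. If one action profile is best for everyone, two players are known to reach it in every equilibrium as the horizon grows. With more players, this has been known only under a sufficient condition on an index $K$ of disagreement over the other profiles. We find the necessary and sufficient condition. For any number of players and any arrival rates, coordination is guaranteed in all games of index $K$ if and only if $K$ lies below an explicit threshold, obtained by deleting the players one at a time from the fastest to the slowest. Without a bound on $K$, the answer depends on the number of players. With three, some equilibria can fail, but every Markov equilibrium coordinates. With four or more and equal rates, there is an open set of games in which every equilibrium fails from a suitable initial profile. We also show that equal rates are the worst possible, and that tolerating a fixed amount of disagreement requires exponentially dispersed rates.
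\end{abstract}

\section{Introduction}

Many decisions are prepared in public before they take effect. Traders amend their orders before a market opens, and firms adjust their plans before a launch. Chances to make a change arrive at random, so a prepared action may turn out to be final. This gives it some commitment value. If all players agree on which outcome is best, one may hope that a long preparation phase leads them to it.

\citet{ckls} confirm this for two players. Once one player prepares her part of the best profile, the other completes it at his next opportunity. With three players the argument breaks down. While two of them wait for the third, either may leave for an outcome that is tolerable for her and bad for her partner, and each may leave because she fears that the other will leave first. Calcagno et al.\ exclude this by assuming that the players' losses agree within a factor $K$ that is close enough to one. With $n$ players and equal arrival rates, their condition is $(n-2)K<n-1$. To our knowledge, it has remained open how much disagreement can be tolerated, and what survives when disagreement is unrestricted. This paper answers both questions.

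Our first result is an exact threshold $K^*(\lambda)$ for every vector $\lambda$ of arrival rates. Below it, all equilibria of all games converge to the best profile exponentially fast. At or above it, some game has an equilibrium that never reaches that profile. The proof is a recursion on sets of players. A set is safe if coordination is assured whenever its members are in place. We delete players from a safe set one at a time. When no further deletion is possible, the remaining players can sustain an inefficient equilibrium.

Our second and third results drop the bound on $K$. The inefficient equilibrium above must remember who left first. With three players this memory is indispensable, because every Markov equilibrium coordinates. With four players, the action profile can itself record whom to punish. We construct an open set of games in which every equilibrium stays at an inefficient profile, however distant the deadline.

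The threshold also says how revision opportunities should be allocated. Equal rates minimize it, and rates in geometric progression make it as large as desired.

\subsection{Related Literature}

Revision games are due to \citet{kk}. Our starting point is \citet{ckls}, from which we take the asynchronous model and the notion of a $K$-coordination game. We also take two ideas from it: the best profile is absorbing, and a bound on the mover's loss bounds every other loss up to the factor $K$. Their sufficient condition is $(1-2r)K<1-r$, where $r$ is the smallest share of the total arrival rate. We show that it is necessary when rates are equal, and we strictly weaken it whenever they are not. For rates $(1,100,100)$ it allows $K<200/199$, while the exact condition is $K<\sqrt{202}\approx14.2$.

\citet{ar} use the revision mechanism in a minimum-effort experiment and find that it raises efficiency. \citet{lt} prove the existence of Markov equilibria with public correlation in stochastic revision games. Our existence lemma uses differential inclusions, as \citet{levy} does for continuous-time stochastic games. In asynchronously repeated games, efficiency is obtained by \citet{lm} for pure coordination games and by \citet{dutta} with a finite horizon.

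When commitments are irreversible, induction on the number of uncommitted players yields efficiency \citep{fs,gale}. \citet{pan} refines this into a recursion that deletes players, and proves it tight by constructing an equilibrium. Our first theorem uses the same proof scheme. Here a player who is in place can leave again, so each deletion needs a quantitative condition. Finally, player-specific punishments such as those in our four-player game are familiar from \citet{fm}. Ours must be carried by the current action profile alone.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:threshold} derives the threshold. Sections~\ref{sec:three} and~\ref{sec:four} treat unrestricted disagreement. Section~\ref{sec:design} studies the design of rates, and Section~\ref{sec:conclusion} lists what remains open. The appendices contain the four-player game and the longer proofs.

\section{Model Setup}\label{sec:model}

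\subsection{Stage Game}

The players are $N=\{1,\dots,n\}$, with $n\ge3$. Player $i$ has a finite set $A_i$ of at least two actions and a payoff function $u_i$ on $A=\prod_iA_i$.

\begin{assumption}[Common Interests]\label{ass:ci}
There is a profile $x^*\in A$ such that $u_i(x^*)>u_i(x)$ for all $i\in N$ and all $x\ne x^*$.
\end{assumption}

\begin{definition}[$K$-Coordination Game]
The loss of player $i$ at $x$ is
\[
\ell_i(x)=\frac{u_i(x^*)-u_i(x)}{u_i(x^*)-\min_{x'}u_i(x')}\in[0,1].
\]
For $K\ge1$, the stage game is a $K$-coordination game if $\ell_i(x)\le K\ell_j(x)$ for all $i,j,x$.
\end{definition}

Every game with common interests is a $K$-coordination game for some $K$.

\subsection{Revision Game}

The revision game has a horizon $T$ and a given initial profile. Player $i$ receives revision opportunities from a Poisson process of rate $\lambda_i>0$, and the processes are independent. At an opportunity she may replace her action by any action in $A_i$. All opportunities and choices are observed. Payoffs are those of the profile in place at the deadline.

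Throughout, $t$ denotes the time \emph{remaining}. We write $\Lambda_S=\sum_{j\in S}\lambda_j$ and $\Lambda=\Lambda_N$.

\subsection{Solution Concept}

An \emph{equilibrium} is a subgame perfect equilibrium in Borel behavior strategies. Payoffs are bounded and the number of opportunities is almost surely finite, so the one-shot deviation principle applies.

A \emph{position} $h$ is a history at which no choice is pending. It has a remaining time $t(h)$ and a current profile $x(h)$. Given an equilibrium, let $g_i(h)$ be the expected loss of player $i$ from $h$. In a $K$-coordination game,
\begin{equation}\label{eq:cone}
0\le g_i(h)\le Kg_j(h)\qquad\text{for all }i,j,h.
\end{equation}
The probability of missing $x^*$ is at most $g_1(h)/\min_{x\ne x^*}\ell_1(x)$. It is therefore enough to bound losses.

\begin{definition}[Markov Equilibrium]
An equilibrium is Markov if each choice depends only on the remaining time and on the current actions of the mover's opponents.
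\end{definition}

The mover's own previous action is overwritten by her choice, so it is not payoff relevant in the sense of \citet{mt}.

\begin{lemma}\label{lem:exist}
Every revision game has a Markov equilibrium.
\end{lemma}

\section{Guaranteed Coordination: Characterization}\label{sec:threshold}

\subsection{Recursive Deletion}

Fix $\lambda$ and $K$. Player $i$ is \emph{in place} if her current action is $x_i^*$.

\begin{definition}[Safe Set]
A set $S\subseteq N$ is safe if there are $C,\theta>0$, depending only on $(\lambda,K)$, with the following property. For every $K$-coordination game, horizon and equilibrium, $g_i(h)\le Ce^{-\theta t(h)}$ for all $i\in N$ and all positions $h$ at which every member of $S$ is in place.
\end{definition}

We want to know when the empty set is safe. The recursion starts from the following observation of \citet{ckls}.

\begin{lemma}\label{lem:top}
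If $x(h)=x^*$, then $g_i(h)=0$ for all $i$. In particular, $N$ is safe.
\end{lemma}

\begin{proof}
Let $M(t)$ be the supremum of $g_i(h)$ over all players and all positions with $x(h)=x^*$ and $t(h)\le t$. A player who moves at $x^*$ at time $s$ can keep her action. After her equilibrium choice her loss is thus at most $M(s)$, and by \eqref{eq:cone} every loss is at most $KM(s)$. Conditioning on the next opportunity gives $M(t)\le K\Lambda\int_0^tM(s)\,ds$. Gronwall's inequality yields $M=0$.
\end{proof}

\begin{lemma}[Deletion]\label{lem:delete}
Suppose that $S$ is safe, $y\in S$, and
\begin{equation}\label{eq:delete}
\sum_{j\in S\setminus\{y\}}\frac{K\lambda_j}{\Lambda_S+(K-1)\lambda_j}<1 .
\end{equation}
Then $S\setminus\{y\}$ is safe.
\end{lemma}

When all of $S$ but $y$ is in place, there is a race. If $y$ moves first, she can complete a safe set. If another member moves first, she may leave, and this can cost her partners $K$ times what it costs her. Condition \eqref{eq:delete} says that the fear of such exits cannot sustain itself.

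Players outside $S$ take no part in the race, whatever they do. This is why the denominator contains $\Lambda_S$ instead of $\Lambda$. A slow player never has to outrun the fast players who were deleted before her.

\subsection{Equilibrium Failure}

The smallest case shows what can happen when \eqref{eq:delete} fails.

\begin{example}\label{ex:three}
Three players have equal rates and actions $\{0,1\}$. Nobody loses anything at $(1,1,1)$. At every other profile, a player loses $2$ if both of her opponents play $0$, and loses $1$ otherwise. This is a $2$-coordination game.

Start from $(0,0,1)$, where player 1 loses $1$. Suppose that she switches to $1$. If player 2 moves next, he completes the best profile and she loses $0$. If she moves next, she returns to $0$ and loses $1$. If player 3 moves next, he joins player 2 at $0$ for good and she loses $2$. Her expected loss is still $1$, so she has no reason to switch.
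\end{example}

\begin{proposition}\label{prop:fail}
Suppose that $|S|\ge3$ and that \eqref{eq:delete} fails for every $y\in S$. Then there are a $K$-coordination game with at most three actions per player, and an initial profile, such that for every $T$ some equilibrium reaches $x^*$ with probability zero.
\end{proposition}

In this equilibrium, the two members of $S$ who have been out of place longest stay out, and everyone else bears a loss $K$ times as large as theirs.

\subsection{The Threshold}

Label the players so that $\lambda_1\le\dots\le\lambda_n$. Put $\Lambda_m=\lambda_1+\dots+\lambda_m$ and
\[
\Phi_m(K)=\sum_{j=1}^{m-1}\frac{K\lambda_j}{\Lambda_m+(K-1)\lambda_j}.
\]
For $m\ge2$, the function $\Phi_m$ increases strictly from $\Phi_m(1)<1$ to the limit $m-1$. For $m\ge3$, the equation $\Phi_m(K)=1$ therefore has a unique root $K_m>1$. Define
\[
K^*(\lambda)=\min_{3\le m\le n}K_m .
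\]

\begin{theorem}\label{thm:main}
Fix any rates $\lambda$ and any $K\ge1$.
\begin{enumerate}
\item If $K<K^*(\lambda)$, there are $C,\theta>0$, depending only on $(\lambda,K)$, such that every player's expected loss is at most $Ce^{-\theta T}$ in every equilibrium of every $K$-coordination game, from every initial profile.
\item If $K\ge K^*(\lambda)$, there are a $K$-coordination game and an initial profile such that, for every $T$, some equilibrium reaches $x^*$ with probability zero.
\end{enumerate}
\end{theorem}

\begin{proof}
If $K<K^*(\lambda)$, then $\Phi_m(K)<1$ for all $m$, the cases $m=1,2$ being automatic. Start from Lemma~\ref{lem:top} and apply Lemma~\ref{lem:delete} with $y=n,n-1,\dots,1$. The empty set is safe.

If $K\ge K_m$ for some $m\ge3$, let $S=\{1,\dots,m\}$. The summand in \eqref{eq:delete} is larger for players with larger rates. The sum is therefore smallest for $y=m$, where it equals $\Phi_m(K)\ge1$. Proposition~\ref{prop:fail} applies.
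\end{proof}

Solving $\Phi_m(K)=1$ gives two closed forms:
\[
K^*=\frac{n-1}{n-2}\ \text{ for equal rates},\qquad
K^*=\sqrt{\frac{(\lambda_1+\lambda_3)(\lambda_2+\lambda_3)}{\lambda_1\lambda_2}}\ \text{ for }n=3 .
\]

\section{Three Players: Markov Coordination}\label{sec:three}

In Example~\ref{ex:three}, play from $(0,0,0)$ depends on who left last. No three-player counterexample can avoid dependence on the past.

\begin{theorem}\label{thm:three}
Let $n=3$, and let $\lambda$ and $K$ be arbitrary. There are $C,\theta>0$, depending only on $(\lambda,K)$, such that every player's expected loss is at most $Ce^{-\theta T}$ in every Markov equilibrium of every $K$-coordination game, from every initial profile.
\end{theorem}

For intuition, suppose that player 1 is held to her worst continuation at $(a,b,c)$. Then player 2 must punish her whatever her action is. Since player 2 does not condition on $b$, he punishes her whenever player 3 plays $c$, even if he is himself in place. Player 1 cannot avert this by leaving. When player 2 is in place, she therefore keeps open the chance that player 3 ends all losses. But then player 2 has nothing to fear from her, and he would rather wait for player 3 than punish.

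Together with Lemma~\ref{lem:exist}, the theorem has the following consequence.

\begin{corollary}\label{cor:three}
For every three-player game with common interests, all rates and every initial profile, there are equilibria that reach $x^*$ with probability tending to one as $T\to\infty$.
\end{corollary}

\section{Four or More Players: Robust Failure}\label{sec:four}

The game in Proposition~\ref{prop:fail} has payoff ties, and the proposition exhibits only one inefficient equilibrium. With a fourth player, failure depends neither on ties nor on the choice of equilibrium.

\begin{theorem}\label{thm:four}
Let $n\ge4$. Suppose that four of the players have three actions each and a common arrival rate. There are a nonempty open set of payoff functions satisfying Assumption~\ref{ass:ci}, and an initial profile, such that for every game in the set and every $T$, every equilibrium reaches $x^*$ with probability zero.

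If $n=4$, then in these games every equilibrium reaches $x^*$ with probability at most $1/3$ from every initial profile other than $x^*$.
\end{theorem}

Each of the four players accuses one of the other three. A player accused by all three suffers a large loss. Each accuser sees the other two and keeps accusing, so the punishment needs no memory. Other payoffs are chosen so that every player's payoff is a martingale under myopic best replies. Myopic play is then optimal at every distance from the deadline, and every strict Nash equilibrium of the stage game is absorbing. Appendix~\ref{app:example} gives the game.

\section{Extension: Designing the Rates}\label{sec:design}

Suppose that a designer chooses $\lambda$ and knows only $K$. By Theorem~\ref{thm:main}, she guarantees coordination exactly when $K<K^*(\lambda)$. We again order the rates increasingly.

\begin{proposition}
\begin{enumerate}
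\item $K^*(\lambda)\ge(n-1)/(n-2)$, with equality only for equal rates.
\item For $K>1$, the rates $\lambda_j=K^j$ guarantee coordination.
\item Any rates that guarantee coordination satisfy $\lambda_n/\lambda_1>(2-1/K)^{n-1}/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m\ge2$, bounding the denominators gives
\[
\frac{K\Lambda_{m-1}}{\Lambda_m+(K-1)\lambda_m}\le\Phi_m(K)\le\frac{K\Lambda_{m-1}}{\Lambda_m+(K-1)\lambda_1}.
\]
For $m\ge3$, the upper bound at $K=K_m$ yields
\[
K_m\ge1+\frac{\lambda_m}{\lambda_2+\dots+\lambda_{m-1}}\ge1+\frac1{m-2}.
\]
The first inequality is strict unless $\lambda_1=\dots=\lambda_{m-1}$, and the second is strict unless $\lambda_2=\dots=\lambda_m$. This proves part 1. For $\lambda_j=K^j$, the middle term is $1+(K-1)K^m/(K^m-K^2)>K$, which proves part 2.

Finally, $\Phi_m(K)<1$ and the lower bound give $\Lambda_m>(2-1/K)\Lambda_{m-1}$. Hence $n\lambda_n\ge\Lambda_n>(2-1/K)^{n-1}\lambda_1$.
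\end{proof}

\section{Conclusion}\label{sec:conclusion}

Asynchronous revision guarantees coordination in all $K$-coordination games exactly when $K<K^*(\lambda)$. Under common interests alone, all equilibria coordinate with two players, all Markov equilibria coordinate with three, and possibly no equilibrium coordinates with four.

Two questions remain. The game in Theorem~\ref{thm:four} has a large $K$, and we have not determined the threshold for Markov equilibria when $n\ge4$. Also, our threshold is a worst case over games. Particular classes, such as minimum-effort games, may coordinate well beyond it.

\appendix

\section{Omitted Example}\label{app:example}

There are four players, indexed modulo $4$, each with actions $\{1,2,3\}$. Action $a$ of player $i$ may be read as an accusation of player $i+a$. We write profiles as words $x_1x_2x_3x_4$ and define a vector $L(x)\in\mathbb R^4$ of unnormalized losses. The game is cyclically symmetric: rotating the word rotates the vector in the same way.

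\paragraph{The reply rule.} Player $i$ reads the word $x_{i+1}x_{i+2}x_{i+3}$ and replies as follows.
\begin{center}
\begin{tabular}{c|l}
reply & word read\\\hline
1 & 111, 132, 223, 232, 233, 311, 313, 322, 331, 332\\
2 & 113, 123, 133, 221, 222, 231, 312\\
3 & 112, 121, 122, 131, 211, 212, 213, 323, 333\\
no change & 321
\end{tabular}
\end{center}
Let $b_i(x)$ be the profile after her reply.

\paragraph{The losses.} The profiles fixed by all four maps $b_i$ are the rotations of the following eight words. Set
\begin{gather*}
L(2222)=(0,0,0,0),\qquad L(1111)=L(3333)=(10,10,10,10),\\
L(1313)=(160,3,160,3),\qquad L(1223)=(1,2,80,3),\\
L(1321)=L(2321)=L(3321)=(3000,20,7,1).
\end{gather*}
Up to rotation there are $24$ words, and Table~\ref{tab} lists the other $16$. A dash means that $b_i(x)=x$. In each row, \emph{define} $L(x)$ as the exact average of $L(b_i(x))$ over the entries that are not dashes. Each such entry is a fixed profile or a rotation of an earlier row, so this determines $L$.

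\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccc|rrrr}
$x$&$b_1(x)$&$b_2(x)$&$b_3(x)$&$b_4(x)$&$L_1$&$L_2$&$L_3$&$L_4$\\\hline
2221&--&2321&2231&2222&1000.67&33.33&3.33&0.67\\
1311&--&1111&1321&1313&1056.67&11.00&59.00&4.67\\
3121&--&3321&3131&3122&1002.00&60.33&4.00&80.33\\
1322&--&1222&1332&1321&1000.56&1340.22&20.11&3.78\\
1331&--&1131&1321&1332&1001.89&1358.89&12.67&22.33\\
2311&1311&--&2321&2312&1378.89&11.33&22.33&2.56\\
2331&1331&2231&2321&--&1334.63&486.30&7.56&8.11\\
3323&--&3123&3333&3321&1005.85&12.70&450.54&165.77\\
2322&1322&2222&2312&2321&1020.14&340.81&7.03&1.69\\
3322&1322&3122&3312&3321&1122.46&342.19&9.31&354.85\\
1221&2221&1321&1231&1223&1001.06&358.56&25.42&6.75\\
3331&1331&3131&3321&3333&1003.72&387.22&8.17&48.33\\
1323&3323&1223&1313&1321&1041.71&9.43&174.39&43.19\\
2323&3323&2123&2333&2321&1115.85&49.87&1115.85&49.87\\
1121&3121&1321&1111&1123&1008.58&23.22&349.97&25.67\\
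2121&3121&2321&2131&2123&1003.25&40.42&1003.25&40.42
\end{tabular}
\caption{The remaining profiles, with losses rounded to two decimals.}\label{tab}
\end{table}

\begin{lemma}\label{lem:game}
\begin{enumerate}
\item $0<L_i(x)\le3000$ for all $i$ and all $x\ne2222$.
\item $L(x)=\frac14\sum_{i=1}^4L(b_i(x))$ for all $x$.
\item If player $i$ reads $321$, all her actions give the same vector $L$. Otherwise, every action other than her reply gives her a loss larger by more than $0.1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1 and 2 and the first sentence of part 3 hold by construction. The last claim says that $L_i(x)-L_i(b_i(x))>0.1$ for each of the $56$ entries of Table~\ref{tab} that are not dashes, and this is read off the table. The smallest difference is $L_3(1322)-L_3(1332)=181/9-20=1/9$. All the others exceed $0.3$.
\end{proof}

\section{Omitted Proofs}

\paragraph{Proof of Lemma~\ref{lem:exist}.}
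For $g\in\mathbb R^{N\times A}$, let $B(g)$ be the set of families $\sigma=(\sigma_j(\cdot\mid x_{-j}))_{j,x_{-j}}$ of mixed actions such that $\sigma_j(\cdot\mid x_{-j})$ is supported on the minimizers of $g_j(\cdot,x_{-j})$. Put
\[
F(g,\sigma)_i(x)=\sum_j\lambda_j\Big[\sum_{a\in A_j}\sigma_j(a\mid x_{-j})\,g_i(a,x_{-j})-g_i(x)\Big].
\]
The map $F$ is affine in $\sigma$. Hence the correspondence $g\mapsto F(g,B(g))$ has nonempty compact convex values. It is also upper semicontinuous and has linear growth. A differential inclusion with these properties has an absolutely continuous solution on $[0,T]$ from every initial value \citep[Chapter 2]{ac}.

Take a solution of $\dot g\in F(g,B(g))$ with $g(0)=\ell$. By measurable selection, there is a Borel map $\sigma(t)\in B(g(t))$ with $\dot g=F(g,\sigma)$ almost everywhere. This is the backward equation for expected losses under $\sigma$. Thus $g$ gives the continuation losses of $\sigma$, and no one-shot deviation is profitable. \qed

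\paragraph{Proof of Lemma~\ref{lem:delete}.}
Let $R=S\setminus\{y\}$, and put
\[
w_j=\frac1{\Lambda_S+(K-1)\lambda_j},\qquad \beta=1-K\sum_{j\in R}\lambda_jw_j\in(0,1].
\]
For $i\in R$ we have $1/(K\Lambda_S)\le w_i\le1/\Lambda_S$. Since $1-(K-1)\lambda_iw_i=\Lambda_Sw_i$,
\begin{equation}\label{eq:w}
\lambda_iw_i+K\sum_{j\in R\setminus\{i\}}\lambda_jw_j=\Lambda_Sw_i-\beta\le(1-\beta)\Lambda_Sw_i .
\end{equation}
Let $C,\theta$ witness that $S$ is safe. Lowering $\theta$ if necessary, assume $\theta\le\beta\Lambda_S/2$.

Fix a game, a horizon and an equilibrium. Let $H$ be the set of positions at which all of $R$ is in place. From $h\in H$, play stays in $H$ until the next opportunity of a member of $S$. Suppose that this opportunity comes at time $s$.

If it belongs to $y$, she can choose $x_y^*$. After her equilibrium choice, her loss is thus at most $Ce^{-\theta s}$, and every loss is at most $KCe^{-\theta s}$. If $R=\emptyset$, this already gives, with $t=t(h)$,
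\[
g_i(h)\le e^{-\lambda_yt}+\int_0^t\lambda_ye^{-\lambda_y(t-s)}KCe^{-\theta s}\,ds\le(1+2KC)e^{-\theta t}
\]
for all $i$, as required.

If $R\ne\emptyset$, let $c$ be the supremum of $e^{\theta t(h)}g_i(h)/w_i$ over $i\in R$ and $h\in H$. It is finite because the horizon is finite. If the opportunity belongs to $j\in R$, she can keep her action, which leads to a position in $H$. After her equilibrium choice, her loss is at most $cw_je^{-\theta s}$, and every other loss is at most $Kcw_je^{-\theta s}$. For $i\in R$, \eqref{eq:w} therefore gives
\begin{align*}
g_i(h)&\le e^{-\Lambda_St}+\int_0^te^{-\Lambda_S(t-s)}e^{-\theta s}\big[\lambda_yKC+c(1-\beta)\Lambda_Sw_i\big]\,ds\\
&\le e^{-\theta t}\big[1+2KC+\rho\,cw_i\big],\qquad\text{where }\rho=\frac{1-\beta}{1-\beta/2}<1 .
\end{align*}
Taking the supremum yields $c\le K\Lambda_S(1+2KC)/(1-\rho)$. This bound depends only on $(\lambda,K)$. It gives the required estimate for the members of $R$, and \eqref{eq:cone} extends it to all players. \qed

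\paragraph{Proof of Proposition~\ref{prop:fail}.}
For $j\in S$, let $w_j=1/(\Lambda_S+(K-1)\lambda_j)$. Then $w_i\le Kw_j$ for all $i,j\in S$. By the identity in \eqref{eq:w}, the failure of \eqref{eq:delete} for $y=z$ gives
\begin{equation}\label{eq:block}
\lambda_iw_i+K\sum_{j\in S\setminus\{i,z\}}\lambda_jw_j\ge\Lambda_Sw_i\qquad\text{for all distinct }i,z\in S.
\end{equation}

\emph{The game.} Members of $S$ have actions $\{1,0,0'\}$, the other players have actions $\{1,0\}$, and $x^*=(1,\dots,1)$. Call a member of $S$ \emph{out} if her action is not $1$, and let $Z$ be the set of those who are out. For $Y\subseteq S$ with $|Y|\ge2$, let $\psi(Y)$ be the largest product $w_jw_k$ over distinct $j,k\in Y$. For $i\in S$ and nonempty $Y\subseteq S\setminus\{i\}$, put
\[
f_i(Y)=\begin{cases}w_iw_j&\text{if }Y=\{j\},\\ K\psi(Y)&\text{if }|Y|\ge2.\end{cases}
\]
The function $f_i$ is nondecreasing under inclusion, because $w_iw_j\le Kw_kw_j$. The unnormalized loss of $i\in S$ is defined as follows.
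\begin{itemize}
\item If $Z=\emptyset$, it is $0$ at $x^*$ and $\varepsilon=\min_{j\in S}w_j^2$ elsewhere.
\item If $Z=\{i\}$, it is $w_i^2$.
\item Otherwise it is $f_i(Z\setminus\{i\})$, except that it is $K\psi(S)$ when $Z=S$ and $x_i=0'$.
\end{itemize}
Players outside $S$ have the same loss as one fixed member of $S$. Payoffs are the negatives of losses.

Every loss away from $x^*$ is at least $\varepsilon$, so Assumption~\ref{ass:ci} holds. Every player's largest loss is $K\psi(S)$; this is the only purpose of the action $0'$. Normalization therefore preserves ratios between players.

These ratios are at most $K$. If $Z=\emptyset$, all losses are equal. If $Z=\{z\}$, they are the numbers $w_iw_z$. If $|Z|\ge2$, they all lie in $[\psi(Z),K\psi(Z)]$. This is immediate for $|Z|=2$. For $|Z|\ge3$, it holds because replacing $i$ in a maximizing pair by a third member of $Z$ lowers the product by a factor of at most $K$.

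\emph{The strategies.} Order the players who are out by the length of their current uninterrupted spell out, breaking initial ties by index. When at least two are out, call the first two \emph{seniors}. Players outside $S$ always choose $1$. A mover $i\in S$ looks at $Y=Z\setminus\{i\}$. She chooses $0$ if $|Y|=1$ or if she is a senior, and chooses $1$ otherwise.

Under these strategies the seniors stay out forever. From an initial profile with two players out, $x^*$ is never reached.

\emph{Incentives.} We check one-shot deviations. Nobody reacts to a player outside $S$, and action $1$ minimizes her loss. For $i\in S$, the action $0'$ induces the same play as $0$ and gives a weakly larger loss. It remains to compare $0$ with $1$.
\begin{enumerate}
\item $Y=\emptyset$. If $i$ chooses $1$, all of $S$ stays in place. Her loss is $0$ if the players outside $S$ all end at $1$, and $\varepsilon$ otherwise. In either event, no deviation gives a smaller loss.

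\item $Y=\{z\}$. If $i$ chooses $0$, exactly $i$ and $z$ stay out, and she loses $w_iw_z$. Suppose that she chooses $1$. If no member of $S$ moves again, she loses $w_iw_z$. Otherwise, the next mover in $S$ is $j$ with probability $\lambda_j/\Lambda_S$. Her loss is then at least $0$ if $j=z$, it is $w_iw_z$ if $j=i$, and it is $Kw_jw_z$ for any other $j$. By \eqref{eq:block}, her expected loss is at least $w_iw_z$.

\item $|Y|\ge2$ and $i$ is not a senior. Her choice changes neither the seniors nor any other player's behavior. Her loss depends only on which other players end up out, so she is indifferent.

\item $|Y|\ge2$ and the seniors are $i$ and $j$. Let $k$ be third in the order, and let $Q$ be the set of members of $Y\setminus\{j\}$ who never move again. If $i$ chooses $0$, she loses $f_i(\{j\}\cup Q)$. If she chooses $1$, the seniors become $j$ and $k$, and she loses $f_i(\{j,k\}\cup Q)$. This is weakly larger.
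\end{enumerate}
The strategies are therefore an equilibrium for every $T$. \qed

\paragraph{Proof of Theorem~\ref{thm:three}.}
Fix a Markov equilibrium, and write $*$ for each player's component of $x^*$. Let $g_i(t,x)$ be the continuation loss. Let $q_i^j(t;x_{-j})$ be the expected loss of $i$ just after $j$ makes her equilibrium choice at time $t$. By the Markov property, it does not depend on $x_j$. The functions $g_i(\cdot,x)$ are absolutely continuous, and
\begin{equation}\label{eq:ode}
\dot g_i(t,x)=\sum_{j=1}^3\lambda_jq_i^j(t;x_{-j})-\Lambda g_i(t,x)\ \text{ a.e.},\qquad q_j^j(t;x_{-j})=\min_{a\in A_j}g_j(t,a,x_{-j}).
\end{equation}
The vectors $q^j$ also satisfy \eqref{eq:cone}. By Lemma~\ref{lem:top}, $q_i^3(t;*,*)=0$ for all $i$.

The function $M(t)=\max_xg_1(t,x)$ is nonincreasing, because $g_1(t,x)$ is an average of the values $g_1(t_0,\cdot)$ whenever $t_0\le t$. We will find $\tau>0$ and $\gamma\in(0,1)$, depending only on $(\lambda,K)$, such that
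\begin{equation}\label{eq:contract}
M(t_0+\tau+1)\le(1-\gamma)M(t_0)\qquad\text{whenever }t_0+\tau+1\le T.
\end{equation}
Iterating \eqref{eq:contract} and applying \eqref{eq:cone} proves the theorem.

We may assume $M(t_0)>0$. Shift time and rescale all losses so that $t_0=0$ and $M(0)=1$. Then $g_1,q_1^j\le1$ and $g_2\le K$ for $t\ge0$. For $0\le s\le t$, \eqref{eq:ode} gives
\begin{equation}\label{eq:slack}
1-g_1(t,x)=e^{-\Lambda(t-s)}\big(1-g_1(s,x)\big)+\int_s^te^{-\Lambda(t-r)}\sum_j\lambda_j\big(1-q_1^j(r;x_{-j})\big)\,dr,
\end{equation}
and every term on the right is nonnegative.

\emph{Step 1: constants.} Put $\mu=\lambda_1+\lambda_3$, $\rho=\lambda_1/\mu<1$ and $\varepsilon=(1-\rho)/(8K)$. Choose, in this order, $U>0$, $\eta\in(0,1)$, $t_1>0$ and a positive integer $k$ such that
\[
Ke^{-\mu U}\le\varepsilon,\quad 2\eta Ke^{\lambda_2U}\le\varepsilon,\quad \eta\le\tfrac12\lambda_2e^{-\Lambda},\quad e^{-\Lambda t_1}\le\eta,\quad \rho^kK\le\frac1{4K}.
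\]
Let $\tau=t_1+kU+1$. Fix $(b,c)\in A_2\times A_3$ and define
\[
d(t)=1-q_1^1(t;b,c)=\max_a\big(1-g_1(t,a,b,c)\big).
\]
We claim that $d(s)\ge\eta$ for some $s\in[0,\tau]$. In Steps 2--4 we assume that $d<\eta$ on $[0,\tau]$ and derive a contradiction.

\emph{Step 2: player 1's choice against $(*,c)$.} Let $D(t)$ consist of $*$ and the minimizers of $g_1(t,\cdot,*,c)$. Put
\[
R(t,a)=\int_0^te^{-\Lambda(t-s)}\lambda_3\,q_1^3(s;a,*)\,ds,
\]
so that $R(t,*)=0$. For $a\in D(t)$ we have $g_1(t,a,*,c)\le g_1(t,*,*,c)$. Expand both sides by integrating \eqref{eq:ode}. The terms $q_1^1(s;*,c)$ cancel. Using $0\le g_1(0,\cdot)\le1$ and $q_1^2(s;*,c)\le1$, we obtain
\[
R(t,a)\le e^{-\Lambda t}+\int_0^te^{-\Lambda(t-s)}\lambda_2\big(1-q_1^2(s;a,c)\big)\,ds.
\]
By \eqref{eq:slack} at the profile $(a,b,c)$, the last integral is at most $d(t)$. Hence $R(t,a)\le2\eta$ for all $t\in[t_1,\tau]$ and $a\in D(t)$.

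\emph{Step 3: player 2's loss from waiting.} Let $z(t)=\max_{a\in D(t)}g_2(t,a,*,c)$. For every $a$ and $s$,
\[
q_2^1(s;*,c)\le z(s),\qquad q_2^2(s;a,c)\le g_2(s,a,*,c),\qquad q_2^3(s;a,*)\le Kq_1^3(s;a,*).
\]
So \eqref{eq:ode} gives
\[
\dot g_2(s,a,*,c)\le-\mu\,g_2(s,a,*,c)+\lambda_1z(s)+K\lambda_3\,q_1^3(s;a,*).
\]
Take $t\in[t_1+U,\tau]$ and $a\in D(t)$, and integrate over $[t-U,t]$. On this interval $e^{-\mu(t-s)}\le e^{\lambda_2U}e^{-\Lambda(t-s)}$. Therefore
\[
g_2(t,a,*,c)\le Ke^{-\mu U}+\rho\sup_{[t-U,t]}z+Ke^{\lambda_2U}R(t,a)\le2\varepsilon+\rho\sup_{[t-U,t]}z .
\]
Let $Z_p$ be the supremum of $z$ on $[t_1+pU,\tau]$. Then $Z_0\le K$, and $Z_{p+1}\le2\varepsilon+\rho Z_p$ for $p<k$. It follows that
\[
Z_k\le\frac{2\varepsilon}{1-\rho}+\rho^kK\le\frac1{2K}.
\]

\emph{Step 4: the contradiction.} For $s\in[\tau-1,\tau]$,
\[
q_1^2(s;*,c)\le Kq_2^2(s;*,c)\le Kg_2(s,*,*,c)\le Kz(s)\le\tfrac12 .
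\]
Equation \eqref{eq:slack} at $(*,b,c)$ now gives $d(\tau)\ge\frac12\lambda_2e^{-\Lambda}\ge\eta$. This contradiction proves the claim.

\emph{Step 5: contraction.} Take $s\le\tau$ with $d(s)\ge\eta$. By \eqref{eq:slack}, $d(r)\ge e^{-\Lambda(r-s)}\eta\ge e^{-\Lambda r}\eta$ for $r\ge s$. Applying \eqref{eq:slack} once more, for every $a$,
\[
1-g_1(\tau+1,a,b,c)\ge\int_\tau^{\tau+1}e^{-\Lambda(\tau+1-r)}\lambda_1d(r)\,dr\ge\lambda_1\eta e^{-\Lambda(\tau+1)}=:\gamma .
\]
Since $(b,c)$ was arbitrary, \eqref{eq:contract} follows. \qed

\paragraph{Proof of Theorem~\ref{thm:four}.}
Relabel the four players as $1,\dots,4$. Regard the function $L$ of Appendix~\ref{app:example} as a function on $A$ that ignores the other players. Let $x^*$ be any profile that begins with $2222$. Consider the payoff functions that satisfy Assumption~\ref{ass:ci} at $x^*$ and
\[
|u_i(x)+L_i(x)|<0.04\qquad\text{for all }i\le4\text{ and }x\in A .
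\]
This set is open. By Lemma~\ref{lem:game}(1), it contains the game with $u_i=-L_i-0.01\cdot\mathbf 1_{\{x\ne x^*\}}$ for $i\le4$ and $u_i=-\mathbf 1_{\{x\ne x^*\}}$ for $i>4$.

Fix a game in the set and an equilibrium, and let $v_i(h)$ be the continuation payoff. We claim that at every position
\begin{equation}\label{eq:close}
|v_i(h)+L_i(x(h))|\le0.04\qquad(i\le4).
\end{equation}
This holds when $t(h)=0$. Fix $\delta>0$ with $3000\Lambda\delta<0.01$, and suppose that \eqref{eq:close} holds whenever $t(h)\le s$.

From a position with $t(h)\in(s,s+\delta]$, the profile changes before time $s$ with probability at most $\Lambda\delta$. The left side of \eqref{eq:close} is thus below $0.05$ whenever $t(h)\le s+\delta$. By Lemma~\ref{lem:game}(3), a player $i\le4$ who moves at such a time must follow the reply rule, unless she reads $321$. In that case her choice does not affect $L$. In both cases her move takes $L(x)$ to $L(b_i(x))$.

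The four players have equal rates, and the other players do not affect $L$. By Lemma~\ref{lem:game}(2), $L$ evaluated at the current profile is a martingale from any position with $t(h)\le s+\delta$ until the deadline. Hence $v_i(h)+L_i(x(h))$ is the expectation of $u_i+L_i$ at the deadline. This proves \eqref{eq:close} for $t(h)\le s+\delta$. By induction, \eqref{eq:close} holds at every position, and the four players always behave as just described.

The word $1111$ is fixed by the reply rule, and nobody reads $321$ there. From an initial profile that begins with $1111$, the four players never change their actions, and $x^*$ is never reached.

Finally, let $n=4$. Play never leaves the set $\{1321,2321,3321\}$ or any of its rotations, and the other fixed profiles are absorbing. Averaging down Table~\ref{tab}, the probability of ever reaching $2222$ with unlimited time is $1/3$ from $2221$, $1/9$ from $1322$, $5/18$ from $2322$, $1/36$ from $3322$, $1/12$ from $1221$, and $0$ from every other row. Each of these is at most $1/3$. \qed

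\end{document}
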